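\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{obs}[equation]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathcal{E}}

\title{A Characterization of Hairy Bonbon Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs $H_1$ and $H_2$ form a \emph{bonbon pair} if Tur\'an colourings are the only red/blue colourings of a large clique which minimize a natural weighted count of red copies of $H_1$ and blue copies of $H_2$. Hyde, Lee and Noel, extending work of Fox and Wigderson, obtained bonbon pairs by attaching large and comparable numbers of pendant edges to suitable graphs $F_1$ and $F_2$. For arbitrary $F_1$ and $F_2$ and all sufficiently large numbers of pendant edges, we determine exactly when the result is a bonbon pair. In particular, one graph may be exponentially larger than the other. We also construct bonbons of arbitrarily large minimum degree, and highly connected graphs for which Tur\'an colourings are optimal but not uniquely so. This answers four questions of Hyde, Lee and Noel.
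\end{abstract}

\section{Introduction}

Ramsey multiplicity problems ask which red/blue colourings of the edges of a large clique $K_n$ contain the fewest monochromatic copies of a given graph. Random colourings are asymptotically optimal for the triangle~\cite{Goodman}, but not for $K_4$~\cite{Thomason}. Fox~\cite{Fox} showed that they can be beaten by a wide margin by a \emph{Tur\'an colouring}, in which one colour forms a balanced complete multipartite graph with too few parts to contain the graph in question.

In the off-diagonal version of the problem~\cite{HLN,MossNoel}, one minimizes a weighted sum of the densities of red copies of $H_1$ and blue copies of $H_2$. There are now two Tur\'an colourings, and we use the weights which give both of them the value $1-o(1)$. Following~\cite{HLN}, the pair $(H_1,H_2)$ is \emph{multiplicity good} if these colourings are asymptotically optimal, and it is a \emph{bonbon pair} if there are no other optimal colourings for large $n$. A graph $H$ is multiplicity good, or a \emph{bonbon}, if $(H,H)$ has the corresponding property. Precise definitions are in Section~\ref{sec:defs}.

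A \emph{$t$-hairy $F$} is a graph obtained from $F$ by adding $t$ vertices of degree one, each with its neighbour in $F$. An edge is \emph{critical} if deleting it lowers the chromatic number. The first bonbons were found by Fox and Wigderson, and their result was carried over to pairs by Hyde, Lee and Noel.

\begin{thm}[Fox and Wigderson~\cite{FW}]
If $F$ is connected, has a critical edge and satisfies $\chi(F)\geq4$, then every $t$-hairy $F$ with $t$ sufficiently large is a bonbon.
\end{thm}

\begin{thm}[Hyde, Lee and Noel~\cite{HLN}]\label{th:HLN}
Suppose that $F_1$ and $F_2$ are non-bipartite, that both have a critical edge and that $\chi(F_1)+\chi(F_2)\geq7$. For each $q\in(0,1]$ there is $t_0$ with the following property. If $H_i$ is a $t_i$-hairy $F_i$ with $t_i\geq t_0$ for $i\in\{1,2\}$, and $q\leq v(H_1)/v(H_2)\leq 1/q$, then $(H_1,H_2)$ is a bonbon pair.
\end{thm}

Our main result replaces the hypotheses on $F_1$, $F_2$ and the sizes by a condition which is necessary and sufficient. Consider the Tur\'an colouring whose cliques are red. Informally, the ordered pair $(H_1,H_2)$ is \emph{locally good} if there is no cheaper way to add one vertex to this colouring than to put it in one of the cliques. This is an explicit polynomial inequality in $\chi(H_2)-1$ variables (Definition~\ref{def:local}).

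\begin{thm}\label{th:main}
For any non-empty graphs $F_1$ and $F_2$, there exists $t_0$ such that, if $H_i$ is a $t_i$-hairy $F_i$ with $t_i\geq t_0$ for $i\in\{1,2\}$, then the following are equivalent:
\begin{enumerate}
\item[(i)] $(H_1,H_2)$ is a bonbon pair;
\item[(ii)] $(H_1,H_2)$ is multiplicity good;
\item[(iii)] $(H_1,H_2)$ and $(H_2,H_1)$ are both locally good.
\end{enumerate}
\end{thm}

It follows that the linear range in Theorem~\ref{th:HLN} extends to an exponential one. Write $r_i:=\chi(F_i)-1$ and
\[\lambda_1:=r_2(r_1-1)/r_1,\qquad \lambda_2:=r_1(r_2-1)/r_2.\]
Under the hypotheses of Theorem~\ref{th:HLN}, both numbers are at least $4/3$.

\begin{cor}\label{cor:range}
For $F_1$ and $F_2$ as in Theorem~\ref{th:HLN}, there exist $c>0$ and $t_0$ such that, if $H_i$ is a $t_i$-hairy $F_i$ with $t_0\leq t_1\leq c\lambda_2^{t_2}$ and $t_0\leq t_2\leq c\lambda_1^{t_1}$, then $(H_1,H_2)$ is a bonbon pair.
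\end{cor}

By the construction in~\cite[Section~5]{HLN}, this is best possible apart from the value of $c$. For cliques, the bound given by that construction turns out to be exact.

\begin{cor}\label{cor:cliques}
Let $k,\ell\geq3$ with $k+\ell\geq7$, and let $t_1,t_2\geq t_0(k,\ell)$. A $t_1$-hairy $K_k$ and a $t_2$-hairy $K_\ell$ form a bonbon pair if and only if
\[t_1+\binom k2\leq \binom{\ell}{2}(\ell-2)!\,(\ell-2)^{t_2}\left(\frac{k-1}{\ell-1}\right)^{t_2+\ell-1}\]
and the same holds with $(k,t_1)$ and $(\ell,t_2)$ interchanged.
\end{cor}

For example, when $k=\ell=4$ and $t_1\geq t_2\geq t_0$, the condition is $t_1+6\leq 12\cdot2^{t_2}$.

Much of the proof applies to a wider class of graphs. In a \emph{$(t,d)$-hairy $F$}, each of the $t$ new vertices may have up to $d$ neighbours, provided that they lie in one class of a suitable colouring of $F$ (Definition~\ref{def:dhairy}).

\begin{thm}\label{th:d}
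Let $d\geq1$ and let $F_1$ and $F_2$ be graphs with critical edges such that
\begin{equation}\label{eq:chrom}r_1^{-1/d}+r_2^{-1/d}<1.\end{equation}
There exist $c>0$ and $t_0$ such that, if $H_i$ is a $(t_i,d)$-hairy $F_i$ with $t_0\leq t_1\leq e^{ct_2}$ and $t_0\leq t_2\leq e^{ct_1}$, then a Tur\'an colouring is optimal for every large $n$. If, in addition, $H_1$ and $H_2$ both have a cut edge, then $(H_1,H_2)$ is a bonbon pair.
\end{thm}

The constant $1$ in \eqref{eq:chrom} cannot be increased (Remark~\ref{rem:random}). Hyde, Lee and Noel end their paper with four questions. Two of them ask whether a bonbon, or a non-$3$-colourable multiplicity good graph, can have minimum degree at least two. The other two ask whether being multiplicity good implies being a bonbon for non-$3$-colourable graphs, or a bonbon pair for non-bipartite pairs with $\chi(H_1)+\chi(H_2)\geq7$. The next corollary answers the former two positively and the latter two negatively.

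\begin{cor}\label{cor:questions}
For every $d\geq2$, there is a connected bonbon of minimum degree $d$, and there is a $d$-connected multiplicity good graph which is not a bonbon. Both can be taken to have chromatic number $2^d+2$.
\end{cor}

Section~\ref{sec:defs} contains the definitions and some basic lemmas. As in~\cite{FW,HLN}, we then show that optimal colourings are close to Tur\'an colourings (Section~\ref{sec:rough}) before finding their exact structure. The second step is done for $t_1\leq e^{ct_2}$ in Section~\ref{sec:moderate}, which proves Theorem~\ref{th:d}. Section~\ref{sec:exact} treats the remaining range, where a perturbation of a Tur\'an colouring may break even to first order and a second-order count is needed. We deduce Theorem~\ref{th:main} and the corollaries in Section~\ref{sec:beat}, and list some open problems in Section~\ref{sec:concl}.

\section{Formal Definitions and Basic Lemmas}\label{sec:defs}

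A \emph{colouring} $G$ assigns red or blue to each edge of $K_n$. A \emph{red copy} of $H$ is an injection $V(H)\to V(K_n)$ which sends every edge to a red edge, and blue copies are defined likewise. We write $k(H)$ for the number of components of $H$, $(x)_j$ for the falling factorial and $x_+$ for $\max\{x,0\}$.

Let $H_1$ and $H_2$ be non-empty graphs, that is, graphs with at least one edge. Put
\[r_i:=\chi(H_i)-1,\qquad \rho_1:=r_2^{v(H_1)-k(H_1)},\qquad \rho_2:=r_1^{v(H_2)-k(H_2)}.\]
Let $R=R(G)$ be $\rho_1/(n)_{v(H_1)}$ times the number of red copies of $H_1$, and let $B=B(G)$ be $\rho_2/(n)_{v(H_2)}$ times the number of blue copies of $H_2$. A colouring is \emph{optimal} if it minimizes $m(G):=R+B$ for its value of $n$.

In a \emph{red Tur\'an colouring}, the red edges form $r_2$ disjoint cliques which cover the vertices and differ in size by at most one. In a \emph{blue Tur\'an colouring}, the blue edges form $r_1$ such cliques.

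\begin{defn}[\cite{FW,HLN}]
The pair $(H_1,H_2)$ is a \emph{bonbon pair} if, for all large $n$, every optimal colouring is a red or blue Tur\'an colouring. It is \emph{multiplicity good} if $\min_G m(G)\geq1-o(1)$.
\end{defn}

Throughout, we abbreviate $r:=r_2$, $\nu:=n/r$ and $v:=v(H_1)$. For $\beta\in[0,1]^r$, let $|\beta|:=\sum_j\beta_j$ and
\[\Phi(\beta):=\sum_{u\in V(H_1)}\Phi_u(\beta),\qquad\text{where}\quad \Phi_u(\beta):=\prod_C\sum_{j=1}^r\beta_j^{e(u,C)}.\]
The product is over the components $C$ of $H_1-u$ which contain a neighbour of $u$, and $e(u,C)$ is the number of such neighbours. Also let
\[\Psi(\beta):=\rho_2\,r^{1-v(H_2)}\sum_{u\in V(H_2)}\sum_\psi\prod_{w:\,uw\in E(H_2)}(1-\beta_{\psi(w)}),\]
where $\psi$ ranges over the proper colourings of $H_2-u$ with colours $1,\dots,r$.

To interpret these polynomials, let the \emph{cost} $m(x)$ of a vertex $x$ be $n$ times the contribution to $m(G)$ of the copies containing $x$. Add a vertex to a red Tur\'an colouring and join it in red to a proportion $\beta_j$ of the $j$th clique. Its cost is then $\Phi(\beta)+\Psi(\beta)+o(1)$, while each of the other vertices has cost $v+o(1)$.

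\begin{defn}\label{def:local}
The ordered pair $(H_1,H_2)$ is \emph{locally good} if $\Phi(\beta)+\Psi(\beta)\geq v(H_1)$ for all $\beta\in[0,1]^r$.
\end{defn}

Strict inequalities of this kind are used in~\cite{LPSS,PST} to obtain exact results once the asymptotic optimum is known. Here the local condition has to determine the asymptotic optimum as well, and equality is allowed.

\begin{defn}\label{def:dhairy}
Fix a critical edge $u_0w_0$ of $F$ and a proper $(\chi(F)-1)$-colouring of $F-u_0w_0$. The \emph{classes} of $F$ are $\{u_0\}$ and the colour classes with $u_0$ removed. A \emph{$(t,d)$-hairy $F$} is obtained, for some such choice, by adding $t$ vertices, each of which is joined to between $1$ and $d$ vertices of a single class.
\end{defn}

Such a graph has chromatic number $\chi(F)$, and the case $d=1$ gives the $t$-hairy graphs. We call the added vertices \emph{hairs} and the others \emph{core} vertices.

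When $H_i$ is built from $F_i$ with $t_i$ hairs, we put $t:=t_1$, $s:=t_2$ and $f:=\max\{v(F_1),v(F_2)\}$. Note that $\rho_1\geq r^t$ and $\rho_2\geq r_1^s$. A component $C$ of $H_1$ has $v_C$ vertices, of which $t_C$ are hairs. We always take $n$ to be large in terms of $H_1$ and $H_2$, and the terms $o(\cdot)$ and $O_H(\cdot)$ may depend on these graphs. The constants in $O(\cdot)$ and $\Omega(\cdot)$ never depend on $t_1$, $t_2$, $n$, the placement of the hairs or the parameter $\varepsilon$ introduced later.

As in~\cite{HLN}, a colouring of $V(H)$ with $\chi(H)-1$ colours is \emph{nearly proper} if exactly one edge is monochromatic. Let $K(H)$ be the number of these; it is positive if and only if $H$ has a critical edge. Define $\kappa:=\rho_2r^{-v(H_2)}K(H_2)$. If $H_2$ is an $s$-hairy $F_2$, then $K(H_2)=K(F_2)(r-1)^s$, and so
\begin{equation}\label{eq:kappa}\kappa=r_1^{v(F_2)-k(F_2)}r^{-v(F_2)}K(F_2)\cdot\lambda_2^{s}.\end{equation}

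\begin{lem}\label{lem:edge}
If $(H_1,H_2)$ is locally good, then $e(H_1)\leq\kappa$.
\end{lem}

\begin{proof}
Let $\beta=(1-\delta,0,\dots,0)$. Then $\Phi(\beta)=v-2e(H_1)\delta+O_H(\delta^2)$. In every term of $\Psi$, the vertex $u$ has a neighbour of colour $1$. The terms with exactly one such neighbour correspond to nearly proper colourings whose monochromatic edge has colour $1$, together with an end of that edge. There are $2K(H_2)/r$ of them, so $\Psi(\beta)=2\kappa\delta+O_H(\delta^2)$. Now let $\delta\to0$.
\end{proof}

For $\mathbf n=(n_1,\dots,n_r)$ with sum $n$, let $\omega(\mathbf n)$ be the value of $m(G)$ when the red edges form disjoint cliques of sizes $n_1,\dots,n_r$. Let $\omega$ be the value for a red Tur\'an colouring.

\begin{lem}\label{lem:cliques}
Suppose that $r\geq2$. Then
\[\omega=1-\frac{r-1}{n}\sum_C\binom{v_C}{2}+O_H(n^{-2}).\]
If all $n_j\geq\nu/2$, then $\omega(\mathbf n)\geq\omega$, with equality only if the $n_j$ differ by at most one.
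\end{lem}

\begin{proof}
There is no blue $H_2$. The number of red copies of $H_1$ is the symmetric polynomial $P(\mathbf n)=\sum_\pi\prod_j(n_j)_{v_j(\pi)}$, where $\pi$ assigns the components of $H_1$ to cliques and $v_j(\pi)$ is the number of vertices sent to the $j$th one. By symmetry, $P(\mathbf n)=P(\nu,\dots,\nu)+O_H(n^{v-2})$ for a Tur\'an colouring. With $b:=\sum_C\binom{v_C}2$, the average of $\sum_j\binom{v_j(\pi)}2$ over $\pi$ is $b+(\binom v2-b)/r$. Expanding the falling factorials gives the formula for $\omega$.

The polynomial $P(\mathbf n)-P(n_1-1,n_2+1,n_3,\dots,n_r)$ vanishes when $n_1=n_2+1$, so it equals $(n_1-n_2-1)Q(\mathbf n)$ for a polynomial $Q$. The top-degree part of $Q$ is
\[\frac{1}{n_1-n_2}\left(\frac{\partial}{\partial n_1}-\frac{\partial}{\partial n_2}\right)\prod_C\sum_jn_j^{v_C},\]
which is non-zero and has non-negative coefficients. Hence $Q(\mathbf n)>0$ when all $n_j\geq\nu/2$. Thus, if the largest and smallest cliques differ in size by two or more, then moving a vertex from the former to the latter decreases $P$.
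\end{proof}

\begin{obs}\label{obs:finish}
Suppose that $r\geq2$ and that the vertices of an optimal colouring $G$ can be partitioned into $r$ red cliques of size at least $\nu/2$. By Lemma~\ref{lem:cliques}, the red Tur\'an colouring is optimal, the cliques are balanced, and no red $H_1$ uses an edge between two of them. If $H_1$ has a cut edge, then any red edge between two cliques would lie in a red $H_1$, and so $G$ is a red Tur\'an colouring.
\end{obs}

Lastly, we recall a consequence of Zykov symmetrization; see~\cite[Lemma~2.1]{FW} and~\cite[Section~4.1]{HLN}.

\begin{lem}\label{lem:zykov}
In an optimal colouring, every vertex has cost $v(H_1)R+v(H_2)B+o(1)$.
\end{lem}

\begin{proof}
The average cost is $v(H_1)R+v(H_2)B$. Replacing $x$ by a twin of $y$ changes $m(G)$ by $(m(y)-m(x))/n+O_H(n^{-2})$, and this cannot be negative.
\end{proof}

\section{Rough Structure}\label{sec:rough}

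In this section and the next, $F_1$, $F_2$ and $d$ are as in Theorem~\ref{th:d} and $H_i$ is a $(t_i,d)$-hairy $F_i$. Note that \eqref{eq:chrom} forces $r_1,r_2\geq2$.

\begin{lem}\label{lem:rough}
For every $\varepsilon>0$ there exists $t_0$ such that, if $t_1,t_2\geq t_0$, then every optimal colouring differs from a Tur\'an colouring on at most $\varepsilon n^2$ edges.
\end{lem}

For $d=1$, this is essentially proved in~\cite{HLN}, following~\cite{FW}, by classifying vertices according to their degrees. We use common neighbourhoods of similar vertices instead, an idea familiar from work on Ramsey numbers of books~\cite{Conlon,CFW,books}.

We need two standard facts. First, every sequence of graphs has a subsequence along which all homomorphism densities $t(H,\cdot)$ converge to those of a \emph{graphon}, a symmetric measurable function $W:[0,1]^2\to[0,1]$~\cite{LS}. The second fact combines the Graph Removal Lemma with the Stability Theorem.

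\begin{thm}[\cite{EFR,Simonovits}]\label{th:stab}
For fixed $r$, an $n$-vertex graph with $o(n^{r+1})$ copies of $K_{r+1}$ and $(1-1/r+o(1))n^2/2$ edges differs from an $r$-partite Tur\'an graph in $o(n^2)$ edges.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:rough}]
Put $a:=1/r_2$ and $b:=1/r_1$. Take a sequence of counterexamples with $t_1,t_2\to\infty$. Since $m(G)\leq1$, we can choose $n\to\infty$ so fast that the red homomorphism density of $H_1$ is at most $2a^{t_1}$ and the blue homomorphism density of $H_2$ is at most $2b^{t_2}$. We may assume that the classes of $F_1$ and $F_2$ do not vary and that the red graphs converge to a graphon $W$.

For $\mathbf x\in[0,1]^{V(F_1)}$, let $D_Q(\mathbf x):=\int\prod_{u\in Q}W(x_u,y)\,dy$. Let $D$ be the minimum of $D_Q$ over all sets $Q$ of between $1$ and $d$ vertices in a single class. For $a'>a$, consider
\[\int (D(\mathbf x)-a')_+\prod_{uw\in E(F_1)}W(x_u,x_w)\,d\mathbf x.\]
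The first factor can be uniformly approximated by polynomials in the $D_Q$, and each monomial yields a homomorphism density. So this integral is the limit of the corresponding quantities for the red graphs. These are at most $2(a/a')^{t_1}$, which tends to zero. Therefore
\begin{equation}\label{eq:light}
D(\mathbf x)\leq a\quad\text{for almost every $\mathbf x$ with }\prod_{uw\in E(F_1)}W(x_u,x_w)>0.
\end{equation}

Define
\[X:=\left\{x:\int W(x,y)^d\,dy\leq a\right\},\qquad Y:=\left\{x:\int(1-W(x,y))^d\,dy\leq b\right\}.\]
We claim that $K_{r_1+1}$ has density zero in the restriction of $W$ to the complement of $X$. As $L^1$ is separable, this complement can be split into countably many measurable cells of the following kind: for some $\gamma>0$ depending on the cell, the functions $W(x,\cdot)$ are pairwise within $L^1$-distance $\gamma$ and satisfy $\int W(x,y)^d\,dy>a+d\gamma$. If all $x_u$ with $u\in Q$ lie in one cell, then $D_Q(\mathbf x)>a$. If the claim fails, then some $r_1+1$ cells, not necessarily distinct, have a positive density of transversal cliques. By Jensen's Inequality, applied to one cell at a time, the same holds for each blow-up of the clique. Sending the $r_1+1$ classes of $F_1$ to these cells contradicts \eqref{eq:light}.

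Similarly, $K_{r_2+1}$ has density zero in $1-W$ on the complement of $Y$. By Ramsey's Theorem, $X\cup Y$ has full measure. By Jensen's Inequality and \eqref{eq:chrom}, the sets $X$ and $Y$ are disjoint. Tur\'an's Theorem now implies that $W=1$ on a subset of $X^2$ of measure at least $a|X|^2$, and that $W=0$ on a subset of $Y^2$ of measure at least $b|Y|^2$. Hence
\[\int_{X\times Y}W^d\leq a|X|-a|X|^2=a|X||Y|\qquad\text{and}\qquad\int_{X\times Y}(1-W)^d\leq b|X||Y|.\]
Using Jensen's Inequality and \eqref{eq:chrom} again, we get $|X||Y|=0$. Say that $|X|=1$. Then $\int W^d\leq a$ and $W=1$ on a set of measure at least $a$, so $\int W=a$. Theorem~\ref{th:stab}, applied to the blue graphs, gives a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:d}: Exact Structure}\label{sec:moderate}

\begin{prop}\label{prop:moderate}
There exist $c,\varepsilon>0$ and $t_0$ such that the following holds when $s,t\geq t_0$ and $t\leq e^{cs}$. If an optimal colouring $G$ differs from a red Tur\'an colouring on at most $\varepsilon n^2$ edges, then its vertices can be partitioned into $r$ red cliques of size at least $\nu/2$.
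\end{prop}

By \eqref{eq:chrom}, we can fix $\lambda$ with $1<\lambda<r_1(1-r^{-1/d})$. Let $c:=\frac12\log\lambda$, so that $\lambda^s\geq t^2$. Choose $\theta$, $\gamma$, $\varepsilon$ and $1/t_0$ in this order, each sufficiently small. In this section, implicit constants may depend on $\theta$ and $\gamma$.

Let $U_1,\dots,U_r$ be the cliques of the nearby Tur\'an colouring, and let $\beta_j(x)$ be the proportion of $U_j$ joined to $x$ in red in $G$. Let $A_j$ consist of the vertices $x$ for which $\beta(x)$ is within $\ell^1$-distance $\theta$ of the $j$th unit vector, and let $S$ consist of the vertices in no $A_j$. Let $M$ be the set of blue edges inside the sets $A_j$. Put
\[\alpha_j:=|A_j|/\nu,\qquad\mu:=|S|/n,\qquad\sigma:=|M|/n^2.\]
Then $|A_j\triangle U_j|=O(\varepsilon n)$, and so $\mu$, $\sigma$ and $|\alpha_j-1|$ are $O(\varepsilon)$. A vertex of $A_j$ has at most $2\theta\nu$ blue neighbours in $A_j$ and at most $2\theta\nu$ red neighbours outside it. In particular, any $d$ vertices of $A_j$ have at least $\lambda n/r_1+v(H_2)$ common blue neighbours.

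\begin{lem}\label{lem:costly}
We have $B=\Omega(t^2\sigma)$, and every $x\in S$ satisfies $\sum_j\beta_j(x)^d\geq1+\gamma$.
\end{lem}

\begin{proof}
Let $u_0w_0$ and $\psi$ be the critical edge and the colouring used to build $H_2$. Given an edge of $M$, say in $A_j$, permute the colours so that $\psi(u_0)=\psi(w_0)=j$. Map $u_0w_0$ to this edge, and map every other core vertex $u$ randomly to $A_{\psi(u)}$. By a union bound, this gives a blue $F_2$ with probability at least $1/2$. Each hair then has at least $\lambda n/r_1$ possible images. Thus $B=\Omega(\lambda^s\sigma)=\Omega(t^2\sigma)$.

Suppose that $x\in S$ and $\sum_j\beta_j(x)^d<1+\gamma$. If some $\beta_j(x)$ exceeded $1-\gamma$, then the others would be at most $((d+1)\gamma)^{1/d}$, and $x$ would lie in $A_j$. So $x$ has at least $\gamma\nu/2$ blue neighbours in each $A_j$. By convexity, its red degree is at most $((1+\gamma)/r)^{1/d}n+O(1)$, so its blue degree is at least $\lambda n/r_1+v(H_2)$. Map $u_0$ to $x$ and every other core vertex $u$ to a random blue neighbour of $x$ in $A_{\psi(u)}$. This gives a blue $F_2$ with probability $1-O(\varepsilon)$. As before, it follows that $m(x)=\Omega(\lambda^s)$. However, $m(x)\leq\max\{s,t\}+f+1$ by Lemma~\ref{lem:zykov}, a contradiction.
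\end{proof}

\begin{lem}\label{lem:noS}
We have $S=\emptyset$ and $\alpha_j=1+o(1)$ for all $j$.
\end{lem}

\begin{proof}
Let $z_j:=\nu^{-1}\sum_{x\in S}\beta_j(x)^d$, so that $\frac1r\sum_jz_j\geq(1+\gamma)\mu$. Map the core of a component $C$ of $H_1$ randomly to $A_j$. Condition on obtaining a red copy, an event of probability $1-O(\sigma)-o(1)$.

Consider a hair whose neighbours have image $Q$. The set $Q$ has at least $|A_j|(1-y^-)(1+y^+)-d$ common red neighbours, where $|A_j|y^-$ is the sum of the $M$-degrees in $Q$ and $|A_j|y^+$ is the number of common red neighbours of $Q$ in $S$. We have $y^-\leq1/2$ and $\E y^-=O(\sigma)$. Also, $y^+=O(\varepsilon)$ and $\E y^+\geq z_j-O(\varepsilon\mu)$. Hence
\[\E\log\big((1-y^-)(1+y^+)\big)\geq z_j-O(\sigma+\varepsilon\mu).\]
We now count homomorphisms one component at a time, using Jensen's Inequality, to get
\begin{equation}\label{eq:jensen}
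R\geq e^{-O(t(\sigma+\varepsilon\mu))}\prod_C\left(\frac1r\sum_j\alpha_j^{v_C}e^{t_Cz_j}\right)-o(1).
\end{equation}
By convexity, the factor for $C$ is at least
\[\left(\frac1r\sum_j\alpha_j\left(1+\frac{t_Cz_j}{v_C}\right)\right)^{v_C}\geq\exp\big((1+\gamma)t_C\mu-v_C\mu-O(v_C\varepsilon\mu)\big).\]
Since $v\leq t+f$, this gives $R\geq1+\gamma t\mu/2-O(t\sigma)-o(1)$. But $R+B\leq1$ and $B=\Omega(t^2\sigma)$. Therefore $\mu$, $\sigma$ and $B$ are all $o(1)$. Then \eqref{eq:jensen} and strict convexity give $\alpha_j=1+o(1)$.

Finally, suppose that $x\in S$. For each hair of $H_1$, the red copies which send it to $x$ contribute at least $\sum_j\beta_j(x)^d-O(\varepsilon)$ to $m(x)$. So $m(x)\geq(1+\gamma/2)t>v+1$. As $B=o(1)$, this contradicts Lemma~\ref{lem:zykov}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moderate}]
Consider the colouring whose red edges form cliques on $A_1,\dots,A_r$. Since $\alpha_j=1+o(1)$ and $e(H_1)=O(t)$, the copies of $H_1$ through any one edge contribute $O(t/n^2)$ to its value. All copies which avoid $M$ are red in $G$. By Lemmas~\ref{lem:cliques} and~\ref{lem:costly},
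\[\omega\geq m(G)\geq\omega-O(t\sigma)+\Omega(t^2\sigma).\]
Thus $M=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:d}]
Choose $c$, $\varepsilon$ and $t_0$ so that Proposition~\ref{prop:moderate} holds for both orders of the pair and Lemma~\ref{lem:rough} applies. By symmetry, a given optimal colouring may be assumed to be close to a red Tur\'an colouring. The theorem follows from Proposition~\ref{prop:moderate} and Observation~\ref{obs:finish}.
\end{proof}

\section{Exact Structure up to the Threshold}\label{sec:exact}

We now take $d=1$. Thus $F_1$ and $F_2$ have critical edges, $\lambda_2>1$ and $H_i$ is a $t_i$-hairy $F_i$. Let $c$ be as in Proposition~\ref{prop:moderate}.

\begin{prop}\label{prop:exact}
There exist $\varepsilon>0$ and $t_0$ such that the following holds when $s\geq t_0$, $t>e^{cs}$ and $(H_1,H_2)$ is locally good. If an optimal colouring $G$ differs from a red Tur\'an colouring on at most $\varepsilon n^2$ edges, then its vertices can be partitioned into $r$ red cliques of size at least $\nu/2$.
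\end{prop}

The plan is as follows. We define a quantity $\Lambda$ which measures, to first order, how much $G$ saves on red copies. Local goodness shows that the blue copies cost at least $\Lambda$, up to a small error. Two second-order effects then outweigh this error. One is the convexity of the number of red copies in the red degrees. The other is that red savings are multiplied by $\omega=1-\Omega(t^2/n)$.

Throughout, $s=O(\log t)$, and $t\leq e(H_1)\leq\kappa$ by Lemma~\ref{lem:edge}.

\subsection{First Estimates}

Choose a partition $A_1,\dots,A_r$ of the vertices for which the set $M$ of blue edges inside the parts is as small as possible. Let $N$ be the set of red edges between different parts, and write $d_M$ and $d_N$ for degrees in these sets. Put $\sigma:=|M|/n^2\leq\varepsilon$ and $\alpha_j:=|A_j|/\nu$. The number of blue edges is
\[\left(1-\frac1r\right)\frac{n^2}2-\frac12\sum_j(|A_j|-\nu)^2-|N|+|M|.\]
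Hence $|N|=O(\varepsilon n^2)$ and $|\alpha_j-1|=O(\sqrt\varepsilon)$. Our task is to show that $\sigma=0$.

\begin{lem}\label{lem:crude}
We have $|N|/n^2=O(\sigma+t/n)$ and $|\alpha_j-1|=O(\sigma+1/t)$.
\end{lem}

\begin{proof}
Assign the components of $F_1$ to parts and map each core vertex randomly to its part. With probability $1-O(\sigma+1/n)$, we get a red $F_1$ in which every vertex has $d_M\leq\nu/4$. Condition on this event. A hair attached at $x\in A_j$ has at least
\[|A_j|-d_M(x)+d_N(x)-v\geq|A_j|\exp\left(\frac{c'd_N(x)-O(d_M(x)+t)}{n}\right)\]
possible images, for a constant $c'>0$. Let $z_j$ be the average of $c'd_N/n$ over $A_j$. The conditioning changes the expected exponent by $O(\sigma+1/n)$. Applying Jensen's Inequality and summing over the assignments, we get
\[1\geq R\geq e^{-O(t(\sigma+t/n))}\prod_C\left(\frac1r\sum_j\alpha_j^{v_C}e^{t_Cz_j}\right).\]
Since $\sum_j\alpha_j=r$, each factor in the product is at least $1$. The component with the most hairs has $t/f\leq t_C\leq v_C\leq2t_C$. Its factor is at least $\max_j\alpha_j^{v_C}/r$, and also at least
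\[\left(\frac1r\sum_j\alpha_j(1+z_j/2)\right)^{v_C}=\big(1+\Omega(|N|/n^2)\big)^{v_C}.\]
Both claims follow by taking logarithms.
\end{proof}

\begin{lem}\label{lem:degree}
Every vertex has red degree at most $(1+O(\sigma+(\log t)/t))\nu$.
\end{lem}

\begin{proof}
Let $x$ have red degree $D\nu$ with $D\geq1$. It has at least $\nu/r$ red neighbours in some part. By Markov's Inequality, at least half of them have $d_M=O(\sigma n)$, and hence red degree at least $(1-O(\sigma+1/t))\nu$. Map a core vertex of $H_1$ with the most hairs to $x$, and map the other core vertices randomly to these neighbours. This gives a red $F_1$ with probability $1-O(\varepsilon)$. So $m(x)=\Omega(D^{t/f}e^{-O(t\sigma)})$, whereas $m(x)\leq2t$ by Lemma~\ref{lem:zykov}.
\end{proof}

Let $\theta:=1/(100f)$ and $S:=\{x:d_M(x)>\theta\nu\}$. Then $|S|=O(\sigma n)$. By the last two lemmas, every $x\notin S$ has $d_N(x)\leq2\theta\nu$.

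\begin{lem}\label{lem:sigma}
We have $B=\Omega(t\sigma)$. Consequently, $\sigma=O(1/t)$.
\end{lem}

\begin{proof}
Let $x\in A_i$ and $j\neq i$. By Lemma~\ref{lem:degree}, $x$ has at least $0.9\nu$ blue neighbours in $A_i\cup A_j$. By the choice of the partition, at least $0.45\nu$ of them are in $A_j$.

Since $|S|^2=O(\varepsilon|M|)$, at least half of the edges $xy\in M$ have an end $y\notin S$. For such an edge, take a nearly proper colouring $\psi$ of $F_2$ whose monochromatic edge $u_0w_0$ has the colour $i$ with $x,y\in A_i$. Map $u_0$ to $x$ and $w_0$ to $y$. Map each other core vertex $u$ randomly to $A_{\psi(u)}$, using only blue neighbours of $x$ when $\psi(u)\neq i$. This gives a blue $F_2$ with probability at least $1/2$. Each hair has at least $(r-1-O(\sigma+(\log t)/t))\nu$ possible images. Therefore
\[1\geq B=\Omega\big(\kappa\sigma e^{-O(s\sigma)}\big).\]
By \eqref{eq:kappa} and $\sigma\leq\varepsilon$, this gives $\sigma=O(\lambda_2^{-s/2})$. So $s\sigma=O(1)$, and $B=\Omega(\kappa\sigma)=\Omega(t\sigma)$.
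\end{proof}

\subsection{The First-Order Saving}

Let $A_j':=A_j\setminus S$ and $a_j:=|A_j'|$. For $x\in S$, let $\beta_j(x)$ be the proportion of $A_j'$ joined to $x$ in red. By the choice of the partition, $x$ has more than $\theta\nu$ blue neighbours in every part. Together with Lemma~\ref{lem:degree}, this gives
\begin{equation}\label{eq:beta}1-\beta_j(x)=\Omega(1)\qquad\text{and}\qquad|\beta(x)|\leq1+O((\log t)/t).\end{equation}
For $x\notin S$, let $d_M'(x)$ and $d_N'(x)$ count only the edges from $x$ to vertices outside $S$, and put
\[\delta_x:=d_M'(x)/\nu,\qquad\eta_x:=(d_N'(x)-f)_+/\nu.\]
Then $\delta_x\leq\theta$, $\eta_x\leq2\theta$ and, by Lemma~\ref{lem:degree}, $(\eta_x-\delta_x)_+=O((\log t)/t)$. Define $\Lambda:=\Lambda_0-\Lambda_1$, where
\begin{align*}
\Lambda_0&:=\frac1n\sum_{x\in S}\big(v-t|\beta(x)|\big)+\frac1n\sum_{x\notin S}\big(t(\delta_x-\eta_x)_++e(F_1)\delta_x\big),\\
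\Lambda_1&:=\frac1n\sum_{x\in S:\,|\beta(x)|\leq1}\ \sum_{u\in V(F_1)}\Phi_u(\beta(x)).
\end{align*}
Since $\Phi_u(\beta)\leq1$ when $|\beta|\leq1$, we have $0\leq\Lambda_1=O(\sigma)$.

Our errors must be small even when $M$ is a single edge, so we choose with some care the clique sizes $\mathbf n$ against which $G$ is compared. If every $|A_j|$ is within $\sqrt t$ of $\nu$, let $n_j:=|A_j|$. Otherwise, let $n_1,\dots,n_r$ be the sizes in a red Tur\'an colouring. Put
\[L:=1+\max_j|n_j-\nu|,\qquad\Delta:=\sigma+\max_j\frac{\big||A_j|-n_j\big|}{\nu},\qquad\Delta':=\Delta+\frac tn,\]
and
\[\err:=t^{3/2}\Delta^2+t^{5/2}\sigma/n.\]
By Lemmas~\ref{lem:crude} and~\ref{lem:sigma}, we have $\Delta'=O(1/t)$, $a_j=(1+O(\Delta'))\nu$ and $|N|=O(\Delta'n^2)$. Moreover,
\begin{equation}\label{eq:errors}t\Delta^2+ts\sigma\Delta'+t^2L\Delta/n=O(\err).\end{equation}
Only the last term needs comment. With the first choice of $\mathbf n$, we have $\Delta=\sigma$ and $L\leq2\sqrt t$. With the second, $L\leq2$ and $\Delta=\Omega(\sqrt t/n)$. We will use \eqref{eq:errors} repeatedly to absorb errors into $O(\err)$.

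\subsection{Counting Blue Copies}

\begin{lem}\label{lem:blue}
$B\geq\Lambda-O(\err)$.
\end{lem}

\begin{proof}
A hair of $H_2$ attached at a vertex $z\notin S$ has at least
\begin{equation}\label{eq:bluehair}(r-1)\nu\big(1-(\eta_z-\delta_z)_+-O(\Delta')\big)\end{equation}
possible images. If $z$ is uniformly random in a set of size $\Omega(n)$, then $\E\eta_z=O(\Delta')$. We count two disjoint families of copies.

The first family has exactly one core vertex in $S$. Fix $x\in S$, a vertex $u$ of $F_2$ and a proper $r$-colouring $\psi$ of $F_2-u$. Map $u$ to $x$. Map each other core vertex $w$ randomly to $A'_{\psi(w)}$, using only blue neighbours of $x$ when $uw$ is an edge. By \eqref{eq:beta}, all of these sets have size $\Omega(n)$, so we get a blue $F_2$ with probability $1-O(\Delta')$. A hair attached at $x$ has at least $(r-|\beta(x)|)\nu(1-O(\Delta'))$ possible images, and \eqref{eq:bluehair} applies to the other hairs. In the definition of $\Psi$, only core vertices $u$ give non-empty sums. Summing over $u$ and $\psi$, we therefore find that $x$ contributes at least $(1-O(s\Delta'))\Psi(\beta(x))/n$ to $B$.

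Every hair $u$ of $H_1$ has $\Phi_u(\beta)=|\beta|$. So, if $|\beta(x)|\leq1$, then the term of $x$ in $n\Lambda$ is $v-\Phi(\beta(x))$, which is at most $\Psi(\beta(x))$ by local goodness. If $|\beta(x)|>1$, then this term is at most $f$, while $\Psi(\beta(x))=\Omega(\kappa)\geq f$ by \eqref{eq:beta}. In both cases the term is also at most $v$. Thus the first family pays for the terms of $\Lambda$ with $x\in S$, up to an error of $O(ts\sigma\Delta')$.

The second family has no core vertex in $S$. Fix $xy\in M$ with $x,y\in A_i'$. There are $K(F_2)/r$ nearly proper colourings $\psi$ of $F_2$ whose monochromatic edge has colour $i$, and two ways to map that edge to $xy$. Map each other core vertex $w$ randomly to $A'_{\psi(w)}$. We fail to get a blue $F_2$ with probability at most $2f(\eta_x+\eta_y)+O(\Delta')$. By \eqref{eq:bluehair}, the edge $xy$ contributes at least
\[\frac{r\kappa}{n^2}\big(\tau_x+\tau_y-O(s\Delta')\big),\qquad\text{where}\quad\tau_x:=1-4f\eta_x-2s(\eta_x-\delta_x)_+\geq\frac34.\]
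Different edges give different copies. As the bracket is positive, we may replace $\kappa$ by $e(H_1)$. The second family therefore contributes at least
\[\frac1n\sum_{x\notin S}e(H_1)\delta_x\tau_x-O(ts\sigma\Delta').\]
It remains to check that $e(H_1)\delta_x\tau_x\geq t(\delta_x-\eta_x)_++e(F_1)\delta_x$. If $\eta_x>\delta_x$, this follows from $\tau_x\geq3/4$. Otherwise, since $e(H_1)=t+e(F_1)$, it reduces to $4fe(H_1)\delta_x\eta_x\leq t\eta_x$, which holds as $\delta_x\leq\theta$.
\end{proof}

\subsection{Counting Red Copies}

Put $g_j:=(a_j-n_j)/\nu=O(\Delta)$. For $x\in A_j'$ with $d_S(x)$ red neighbours in $S$, let
\[\zeta_x:=g_j+d_S(x)/\nu-(\delta_x-\eta_x)_+.\]
Let $\xi_j$ and $\overline\delta_j$ be the averages of $\zeta_x$ and $\delta_x$ over $A_j'$, and let $\xi:=\max_j|\xi_j|$. Then
\begin{equation}\label{eq:xi}\xi_j=(|A_j|-n_j)/\nu+O(\sigma).\end{equation}
We have $\frac1r\sum_jg_j=-|S|/n$, the average of $d_S$ over $A_j'$ is $\sum_{x\in S}\beta_j(x)$, and $ra_j=(1+O(\Delta+L/n))n$. Substituting these into the definition of $\Lambda_0$ gives
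\begin{equation}\label{eq:Lambda0}
\Lambda_0=-\frac1r\sum_j\big(t\xi_j+v(F_1)g_j-e(F_1)\overline\delta_j\big)+O(\err).
\end{equation}

\begin{lem}\label{lem:red}
$R\geq\omega(1-\Lambda)+\Omega(t^2\xi^2)-O(\err)$.
\end{lem}

\begin{proof}
We first count the copies whose core avoids $S$. Fix an assignment $\pi$ of the components of $H_1$ to parts, and suppose that it gives $h_j$ core vertices and $\ell_j$ hairs to part $j$. Let $\varphi$ be a uniformly random injection of $V(F_1)$ which sends the core of each component $C$ into $A'_{\pi(C)}$. Writing $p(u)$ for the number of hairs at $u$, put
\[\Pi:=\prod_{u\in V(F_1)}(1+\zeta_{\varphi(u)})^{p(u)},\qquad\Gamma:=\Delta+\sum_{u\in V(F_1)}\delta_{\varphi(u)}.\]
Since $-\delta_x-O(\Delta)\leq\zeta_x\leq O(\Delta)$ and $t\Delta=O(1)$, we have
\begin{equation}\label{eq:Pi}1-O(t\Gamma)\leq\Pi\leq1+O(t\Delta)\qquad\text{and}\qquad\E\Gamma=O(\Delta).\end{equation}

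\emph{Step 1: extending a core.} We claim that, if $\varphi$ is a red copy of $F_1$, then it has at least
\begin{equation}\label{eq:extend}\big(\Pi-O(t^2L\Gamma/n)\big)\prod_j(n_j-h_j)_{\ell_j}\end{equation}
extensions to a red copy of $H_1$. To each hair attached at $x\in A_j'$, give a list of red neighbours of $x$ outside the image of $\varphi$. Take $a_j-h_j-\nu\delta_x$ of them from $A_j'$, all $d_S(x)$ from $S$, and $\nu\min\{\delta_x,\eta_x\}$ from the other sets $A_i'$. This list has size $n_j-h_j+\nu\zeta_x$. So the product of the sizes of all lists is $(\Pi+O(tL\Gamma/n))\prod_j(n_j-h_j)^{\ell_j}$.

Map the hairs independently and uniformly into their lists. By deleting elements or adding dummy ones, turn the sets $A_j'\setminus\varphi(V(F_1))$ into disjoint sets $A_j^*$ of size $n_j-h_j$. Each list differs from the corresponding $A_j^*$ in $O(\Gamma n)$ elements. Replacing one list by $A_j^*$ changes the distribution of that hair by $O(\Gamma)$ in $\ell^1$-norm. Each of the other hairs takes any given value with probability $O(1/n)$, so the probability that all hairs have distinct images changes by $O(t\Gamma/n)$. After all $t$ replacements, this probability is $\prod_j(n_j-h_j)_{\ell_j}/(n_j-h_j)^{\ell_j}$, which exceeds $1/2$. This proves \eqref{eq:extend}.

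\emph{Step 2: averaging over cores.} Let $Y_\pi:=\sum_Ct_C\xi_{\pi(C)}=O(t\Delta)=O(1)$. If the images of the core vertices were independent, then Jensen's Inequality would give
\[\E\Pi\geq\prod_C(1+\xi_{\pi(C)})^{t_C}\geq e^{Y_\pi}-O(t\Delta^2)\geq1+Y_\pi+\Omega(Y_\pi^2)-O(t\Delta^2).\]
Conditioning on injectivity changes $\E(\Pi-1)$ by $O(t\Delta/n)$. Indeed, $|\Pi-1|=O(t\Gamma)$, and a collision has probability $O(1/n)$ even when the image of any one vertex is given.

Let $h_C$ and $e_C$ be the numbers of core vertices and core edges of $C$. A core edge in part $j$ is mapped into $M$ with probability $\nu\overline\delta_j/(a_j-1)$. By \eqref{eq:Pi}, the maps $\varphi$ which are not red contribute at most $\sum_Ce_C\overline\delta_{\pi(C)}+O(\err)$ to $\E\Pi$. Finally, the number of choices of $\varphi$ is
\[\prod_j(a_j)_{h_j}=\Big(1+\sum_Ch_Cg_{\pi(C)}+O(\err)\Big)\prod_j(n_j)_{h_j}.\]
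Let $P_\pi:=\prod_j(n_j)_{h_j+\ell_j}$. Combining these estimates with \eqref{eq:extend}, we see that $\pi$ yields at least
\[P_\pi\left(1+\sum_C\big(t_C\xi_{\pi(C)}+h_Cg_{\pi(C)}-e_C\overline\delta_{\pi(C)}\big)+\Omega(Y_\pi^2)-O(\err)\right)\]
red copies of $H_1$.

\emph{Step 3: averaging over assignments.} Recall that $\rho_1\sum_\pi P_\pi/(n)_v=\omega(\mathbf n)$. Choose $\pi$ with probability proportional to $P_\pi$. We have $P_\pi=(1+O(tL/n))\prod_j(\nu)_{h_j+\ell_j}$, and the last product is invariant under permuting the parts. So each $\pi(C)$ takes each value with probability $1/r+O(tL/n)$. Each summand in the sum over $C$ is $O(t\Delta)$. By \eqref{eq:errors} and \eqref{eq:Lambda0}, that sum has mean $-\Lambda_0+O(\err)$.

The assignment which sends every component to part $j$ has probability $\Omega(1)$ and satisfies $Y_\pi=t\xi_j$. Thus the copies counted so far contribute at least
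\[\omega(\mathbf n)\big(1-\Lambda_0+\Omega(t^2\xi^2)-O(\err)\big)\]
to $R$.

\emph{Step 4: cores meeting $S$.} Let $x\in S$ with $|\beta(x)|\leq1$, and let $u\in V(F_1)$. Consider the copies which send $u$ to $x$ and each component of $F_1-u$ into a single set $A_j'$. Only $O(\Delta'n^{v(F_1)-1})$ such maps of the core have a collision or send an edge of $F_1-u$ into $M$. A hair attached at $x$ has at least $(|\beta(x)|-O(\Delta'))\nu$ possible images, and a hair attached at $z\notin S$ has at least $(1-\delta_z-O(\Delta'))\nu$. When the factors of a product lie in $[0,1]$, decreasing them lowers the product by at most the sum of the decreases. Hence these copies contribute at least $(\Phi_u(\beta(x))-O(t\Delta'))/n$ to $R$.

Summing over $x$ and $u$ gives $\Lambda_1-O(\err)$. This equals $\omega(\mathbf n)\Lambda_1-O(\err)$, because $\omega(\mathbf n)=1+O(t^2/n)$. Altogether,
\[R\geq\omega(\mathbf n)\big(1-\Lambda+\Omega(t^2\xi^2)-O(\err)\big).\]
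Since $R\geq0$ and $\omega(\mathbf n)\geq\omega\geq1/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
As $G$ is optimal, $R+B\leq\omega$. By Lemma~\ref{lem:red},
\[(1-\omega)B+\omega(B-\Lambda)+\Omega(t^2\xi^2)\leq O\big(t^{3/2}\Delta^2+t^{5/2}\sigma/n\big).\]
By Lemma~\ref{lem:blue}, this remains true with $(B-\Lambda)_+$ in place of $B-\Lambda$. Lemmas~\ref{lem:cliques} and~\ref{lem:sigma} give $(1-\omega)B=\Omega(t^3\sigma/n)$, which absorbs the last error term when $t$ is large. Therefore
\begin{equation}\label{eq:last}(B-\Lambda)_++t^2\xi^2=O(t^{3/2}\Delta^2).\end{equation}
In particular, $\xi=O(t^{-1/4}\Delta)$. By \eqref{eq:xi}, we have $\Delta\leq\xi+O(\sigma)$, and so $\Delta=O(\sigma)$. Since $\sigma=O(1/t)$, it follows that $\err=O(t^{1/2}\sigma)$. Now \eqref{eq:Lambda0} gives
\[\Lambda\leq\Lambda_0\leq t\xi+O(\sigma+\err)=O(t^{3/4}\sigma).\]
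By \eqref{eq:last}, $B=O(t^{3/4}\sigma)$. As $B=\Omega(t\sigma)$, we conclude that $\sigma=0$.
\end{proof}

\section{When the Tur\'an Colouring Can Be Beaten}\label{sec:beat}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Both Tur\'an colourings have value $1-o(1)$, so (i) implies (ii).

Suppose that $\Phi(\beta)+\Psi(\beta)<v$ for some $\beta$. Take a red Tur\'an colouring on about $(1-\mu)n$ vertices. Join each remaining vertex in red to a proportion $\beta_j$ of the $j$th clique, for each $j$, and colour all other edges blue. Then
\[m(G)=(1-\mu)^v+\mu\big(\Phi(\beta)+\Psi(\beta)\big)+O_H(\mu^2)+o(1).\]
For small fixed $\mu>0$, this is less than a constant smaller than $1$. By symmetry, (ii) implies (iii).

Assume (iii). By Lemma~\ref{lem:edge} and \eqref{eq:kappa}, if $t_0$ is large, then $K(F_2)>0$ and $\lambda_2>1$. Likewise $K(F_1)>0$. So both graphs have critical edges and \eqref{eq:chrom} holds with $d=1$. Choose $\varepsilon$ and $t_0$ to suit Propositions~\ref{prop:moderate} and~\ref{prop:exact} for both orders of the pair, as well as Lemma~\ref{lem:rough}. A given optimal colouring is close to a Tur\'an colouring, which we may assume is red. One of the two propositions applies. As a pendant edge is a cut edge, Observation~\ref{obs:finish} gives (i).
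\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:range} and~\ref{cor:cliques}]
By Theorem~\ref{th:main} and symmetry, we only need to examine when $(H_1,H_2)$ is locally good. Assume that $\beta_1$ is the largest coordinate of $\beta$, and put $\delta:=1-\beta_1$ and $\eta:=|\beta|-\beta_1$. If $|\beta|\leq4/3$, then $\beta_j\leq2/3$ for $j\geq2$. A nearly proper colouring of $F_2$ whose monochromatic edge has colour $1$ then shows that
\begin{equation}\label{eq:Psi}\Psi(\beta)=\Omega(\kappa\delta)\cdot\min\left\{1,\frac{r-|\beta|}{r-1}\right\}^s.\end{equation}
Also, a core vertex $u$ of $H_1$ with $p(u)$ hairs satisfies $\Phi_u(\beta)\geq|\beta|^{p(u)}\beta_1^{d_{F_1}(u)}$.

If $|\beta|>1$, then $v-\Phi(\beta)\leq2e(F_1)\delta-t(|\beta|-1)$. This is positive only when $|\beta|=1+O(1/t)$. In that case, \eqref{eq:kappa} and \eqref{eq:Psi} give $\Psi(\beta)=\Omega(\lambda_2^{s/2}\delta)\geq2e(F_1)\delta$. So we may assume that $|\beta|\leq1$. Then
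\begin{equation}\label{eq:Phi}v-\Phi(\beta)\leq2t(1-|\beta|)+2e(F_1)\delta=2e(H_1)\delta-2t\eta.\end{equation}
By \eqref{eq:Psi}, the pair is locally good whenever $e(H_1)/\kappa$ is below some positive constant. With \eqref{eq:kappa}, this proves Corollary~\ref{cor:range}.

For $F_2=K_{r+1}$, we have $K(F_2)=\binom{r+1}2r!$, and the inequality in Corollary~\ref{cor:cliques} says that $e(H_1)\leq\kappa$. It is necessary by Lemma~\ref{lem:edge}. Suppose that it holds. For $|\beta|\leq1$, the definition of $\Psi$ gives
\[\Psi(\beta)\geq2\kappa\prod_j(1-\beta_j)\geq2e(H_1)\delta(1-\eta).\]
If $e(H_1)\delta\leq t$, then we are done by \eqref{eq:Phi}. Otherwise $|\beta|\leq r\beta_1=O(1/t)$, and so $\Psi(\beta)\geq\frac32e(H_1)\geq v$.
\end{proof}

\begin{rem}
In general, local goodness is stronger than the condition $e(H_1)\leq\kappa$. Let $F_2$ be the complete $r$-partite graph with parts of size $q\geq2$, plus an edge inside the first part. Attach all hairs to the second part. For $\beta=(\frac1{2r},\dots,\frac1{2r})$, we have $\Phi(\beta)\leq t/2+v(F_1)$ and $\Psi(\beta)=2r\kappa(1-\frac1{2r})^{1+q(r-1)}$. So the pair is not locally good once $t>4r(1-\frac1{2r})^q\kappa$, which is an arbitrarily small fraction of $\kappa$ for large $q$.
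\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:questions}]
Let $F$ be the complete $(2^d+1)$-partite graph with parts of size $d$, plus an edge inside the first part. This edge is critical, $\chi(F)=2^d+2$, and \eqref{eq:chrom} holds with $F_1=F_2=F$. Form $H$ by adding $t$ vertices, each joined to the whole second part, where $t$ is large. Then $H$ is a $d$-connected $(t,d)$-hairy $F$.

By Theorem~\ref{th:d}, Tur\'an colourings are optimal for $(H,H)$, so $H$ is multiplicity good. Recolour one blue edge of a red Tur\'an colouring. The new red edge is a cut edge of the red graph, so it lies in no red $H$. The new colouring is therefore optimal too, and $H$ is not a bonbon.

Now add a disjoint $K_{d+1}$ to $F$, join it to $F$ by a single edge, and attach $t$ hairs as before. Since $d+1\leq2^d+1$, the chromatic number is unchanged and the critical edge remains critical. The resulting graph is connected, has minimum degree $d$ and has a cut edge. By Theorem~\ref{th:d}, it is a bonbon for large $t$.
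\end{proof}

\begin{rem}\label{rem:random}
Suppose that $r_1^{-1/d}+r_2^{-1/d}>1$ and that every hair has degree $d$. Choose $p\in(0,1)$ with $r_2p^d<1$ and $r_1(1-p)^d<1$, and colour each edge red independently with probability $p$. The expected value of $m(G)$ is $O\big((r_2p^d)^{t_1}+(r_1(1-p)^d)^{t_2}\big)$. So the pair is not multiplicity good when $t_1$ and $t_2$ are large.
\end{rem}

\section{Conclusion}\label{sec:concl}

Because Lemma~\ref{lem:rough} is proved by compactness, we obtain no explicit bound on $t_0$. Three further problems remain. First, for $d\geq2$, Theorem~\ref{th:d} gives an exponential range but does not locate the threshold.

\begin{ques}
Under \eqref{eq:chrom}, are (ii) and (iii) of Theorem~\ref{th:main} equivalent for $(t_i,d)$-hairy graphs with $t_1$ and $t_2$ large?
\end{ques}

Second, our proofs rely on every added vertex having all of its neighbours in the core.

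\begin{ques}
Does Theorem~\ref{th:main} hold with arbitrary pendant trees in place of pendant edges?
\end{ques}

Finally, comparison with a random colouring shows that a bonbon of minimum degree $d\geq2$ has chromatic number greater than $2^{d/2}$, while Corollary~\ref{cor:questions} achieves $2^d+2$.

\begin{ques}
What is the smallest chromatic number of a bonbon of minimum degree $d$?
\end{ques}

\end{document}
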